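# Anytime distance of random Toeplitz codes from the binomial theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sukhavasi and Hassibi proved that a random block-Toeplitz parity-check matrix has "anytime distance" with probability $1-2^{-\Omega(nd_0)}$, and therefore defines an anytime reliable linear code. We give a half-page proof with the same thresholds and an explicit failure probability. We replace their weight-by-weight condition by a single stronger inequality. The binomial theorem and one application of Markov's inequality then suffice. A separate supplement shows that, for long blocks, sparse ensembles reach the same thresholds as the uniform ensemble.

## 1. The theorem

Logarithms are to base 2, and $|c|$ is Hamming weight. The binary entropy function is $h$, and $h^{-1}$ takes values in $[0,\frac12]$.

Fix integers $1\le k<n$, and put $m=n-k$ and $R=k/n$. For $0<p<1$, the ensemble $\mathbb{TZ}_p$ of [1] consists of binary $m\times n$ matrices $H_1,H_2,\dots$. The matrix $H_1$ is any fixed matrix of rank $m$. The entries of $H_2,H_3,\dots$ are independent Bernoulli($p$) bits. A word $c=(c_1,\dots,c_d)$ with blocks $c_j\in\mathbb F_2^n$ is a *codeword* if it satisfies the checks

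$$H_jc_1+H_{j-1}c_2+\dots+H_1c_j=0\qquad(1\le j\le d).\tag{1}$$

Let $C_d$ be the set of codewords with $d$ blocks and $c_1\ne0$. The code has **$(\alpha,\theta,d_0)$-anytime distance** if, for every $d\ge d_0$:

* **(A)** every $c\in C_d$ has $|c|\ge\alpha nd$;
* **(B)** for every $w$, at most $2^{\theta w}$ words of $C_d$ have weight $w$.

This is equivalent to the definition in [1]. There, (A) and (B) are imposed at every time $t$ on the $t$-block codewords whose first nonzero block is number $t-d+1$. By (1), these are exactly the words of $C_d$ preceded by $t-d$ zero blocks. That definition also asks that the system (1) have full row rank. This always holds, because the system is block triangular with diagonal blocks $H_1$.

We prove the following condition, which clearly implies (B):

* **(B′)** $\displaystyle\sum_{c\in C_d}2^{-\theta|c|}<1$.

Put
$$q=\max(p,1-p),\qquad \rho=(1-R)\log(1/q)\in(0,1).$$

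**Theorem 1.** *Let $0<\alpha<h^{-1}(\rho)$ and $\theta>-\log(2^\rho-1)$, so that*
$$\delta:=\rho-\max\{h(\alpha),\ \log(1+2^{-\theta})\}>0.$$
*For every $d_0\ge1$, conditions (A) and (B′) hold for all $d\ge d_0$, except with probability at most*
$$\varepsilon=\frac{2^{\,1+\rho n-\delta nd_0}}{1-2^{-\delta n}}.$$
*In particular, the code has $(\alpha,\theta,d_0)$-anytime distance with probability at least $1-2^{-\Omega(nd_0)}$.*

As in the proof in [1], the $\Omega$ refers to sufficiently large $d_0$. Explicitly, let $K=2-\log(1-2^{-\delta})$. Then $\varepsilon\le2^{Kn-\delta nd_0}$, so $\varepsilon\le 2^{-\delta nd_0/2}$ for every $n$ once $d_0\ge2K/\delta$.

Theorem 1 contains the main theorem of [1], Theorem 4.2, "Abundance of time-invariant codes". That theorem is printed with $1-p$ in place of $q$, which tacitly assumes $p\le\frac12$ (see Section 5.1). The later version [3, Theorem 5.1] uses $q$.

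## 2. Previous work and what is new

Schulman [4] proved that tree codes exist. Sukhavasi and Hassibi [1–3] used time invariance to obtain linear anytime codes with high probability. Theirs is the only proof of the full anytime-distance theorem that I know. Other work proves related statements.

* Pudlák [5] gives a short existence proof for Toeplitz tree codes with uniformly random generators. It treats minimum distance, but not (B) or biased entries.
* Khina, Halbawi and Hassibi [6] give a short derivation of anytime reliability for uniformly random Toeplitz generators. It quotes the random-coding bound for convolutional codes and, like [3], covers all rates below capacity. It does not give (A) or (B). Its exponent is at most $1-R$, whereas the exponent in [1] is unbounded as the noise vanishes.
* Dittmer and Ostrovsky [7] and Wang [8] recently constructed explicit asymptotically good tree codes. These results do not concern the random ensemble or its thresholds.

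**The new contribution is the proof in Section 3.** It is still a first-moment argument, but it never sorts words by weight. The table compares it with the proof printed in [1].

| Proof in [1] | Proof here |
|---|---|
| Vectorize the $H_j$, find the rank of an auxiliary matrix, and apply a lemma on the Bernoulli measure of subspaces (proof omitted there) | Solve for one column of each $H_j$ |
| Estimate Hamming balls and individual binomial coefficients by entropy | Use the binomial theorem |
| Maximize $(h(x)-\rho)/x$ and extract a gap uniform in $x$ (calculation omitted there) | Not needed |
| Apply Markov's inequality for each weight and delay, then take union bounds over both | Apply it once |

The maximization disappears because the threshold for $\theta$ is just the solution of $1+2^{-\theta}=2^\rho$. The shorter proof also yields the stronger conclusion (B′). Theorem 3, in the supplement, appears to be new as well.

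The tools are classical. The use of time invariance comes from [1, 4]. The triangular dependence in Step 1 is standard for convolutional codes and also underlies [1, 5]. Exponential weighting goes back to Chernoff, and averaging weight enumerators is a standard method of Gallager [9].

## 3. Proof of Theorem 1

**Step 1: a fixed word is rarely a codeword.** Fix $c=(c_1,\dots,c_d)$ with $c_1\neq0$, and choose a coordinate $i$ where $c_1$ equals 1. Condition on all matrix entries except the $i$th columns of $H_2,\dots,H_d$.

For (1) to hold, check 2 forces the $i$th column of $H_2$. Check 3 then forces the $i$th column of $H_3$, and so on. Thus at most one value of these $m(d-1)$ independent bits works, and

$$\Pr(c\in C_d)\le q^{m(d-1)}=2^{-\rho n(d-1)}.\tag{2}$$

**Step 2: one random variable detects every failure.** Let $z=\alpha/(1-\alpha)<1$, and define

$$Z=\sum_{d\ge d_0}\ \sum_{c\in C_d}\Bigl(z^{\,|c|-\alpha nd}+2^{-\theta|c|}\Bigr).$$

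If (A) fails for some $d\ge d_0$, a single term $z^{|c|-\alpha nd}$ exceeds 1. If (B′) fails, the terms $2^{-\theta|c|}$ add up to at least 1. In either case $Z\ge1$.

The binomial theorem gives $\sum_{c\in\mathbb F_2^{nd}}x^{|c|}=(1+x)^{nd}$. Also,
$$z^{-\alpha}(1+z)=\alpha^{-\alpha}(1-\alpha)^{-(1-\alpha)}=2^{h(\alpha)}.$$
So Markov's inequality and (2) give

$$
\begin{aligned}
\Pr(Z\ge1)\le\mathbb E Z
&\le\sum_{d\ge d_0}2^{-\rho n(d-1)}\Bigl(2^{h(\alpha)nd}+(1+2^{-\theta})^{nd}\Bigr)\\
&\le 2^{1+\rho n}\sum_{d\ge d_0}2^{-\delta nd}=\varepsilon.\qquad\blacksquare
\end{aligned}
$$

## 4. Anytime reliability

For completeness, we derive the consequence for decoding.

To encode, choose $m$ independent columns of $H_1$. Put the $j$th message block in the other $k$ coordinates of $c_j$, and solve check $j$ for the remaining $m$ coordinates. This encoder is causal and linear, with rate $R$. Two codewords first differ in the same block as their messages.

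Let $W$ be a binary-input memoryless channel with Bhattacharyya parameter
$$\zeta=\sum_y\sqrt{W(y|0)W(y|1)},$$
with an integral in place of the sum for continuous outputs. Let $P^e_{t,d}$ be the probability that the maximum-likelihood estimate at time $t$ has its earliest error in block $t-d+1$. Ties may be broken arbitrarily.

**Corollary 2.** *Suppose $\log(1+\zeta)<\rho$ and*
$$0<\beta<h^{-1}(\rho)\,\log\frac{2^\rho-1}{\zeta}.$$
*With probability at least $1-2^{-\Omega(nd_0)}$, the code satisfies $P^e_{t,d}\le2^{-\beta nd}$ for all $t\ge d\ge d_0$.*

*Proof.* Choose $\alpha$ and $\theta$ in Theorem 1 so close to their thresholds that $(2^\theta\zeta)^\alpha\le2^{-\beta}$. In particular, $2^\theta\zeta<1$. Suppose (A) and (B′) hold.

Let $x$ be the transmitted codeword, and write $W$ also for the product channel. The error event requires $W(y|x+c)\ge W(y|x)$ for some $c\in C_d$, padded with leading zero blocks. For a given $c$, this has probability at most
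$$\sum_y\sqrt{W(y|x)W(y|x+c)}=\zeta^{|c|}.$$
Therefore
$$P^e_{t,d}\le\sum_{c\in C_d}(2^\theta\zeta)^{|c|}\,2^{-\theta|c|}\le(2^\theta\zeta)^{\alpha nd}\le 2^{-\beta nd}.\qquad\blacksquare$$

For $p=\frac12$ this is [1, Corollary 4.3]. Other values of $p$ are discussed below. The finite-horizon result [1, Theorem 4.1] follows from Theorem 1 by taking $p=\frac12$ and truncating the code.

## 5. Supplement: biased ensembles

Nothing above depends on this section. It settles two discrepancies with the statements printed in [1] when $p\ne\frac12$.

### 5.1. The printed theorem needs $p\le\frac12$

For $p=\frac34$ and $R=\frac12$, the formula with $1-p$ in place of $q$ would allow every $\theta>0$. But $|C_d|=(2^k-1)2^{k(d-1)}$, while (B) gives $|C_d|\le(nd+1)2^{\theta nd}$. Letting $d\to\infty$ forces $\theta\ge R$.

### 5.2. The printed corollary can fail for short blocks

For $p<\frac12$, both [1, Corollary 4.3] and [2, Theorem 3.2] have the larger factor $h^{-1}(1-R)$ where Corollary 2 has $h^{-1}(\rho)$. That statement is false in general.

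Take $n=2$, $k=1$, $p=0.1$ and $H_1=(1\ \ 1)$. Write $H_j=(u_j\ \ u_j')$ and set $c_j=(u_j',u_j)^T$. The terms of (1) cancel in pairs, so $c=(c_1,\dots,c_d)\in C_d$. By the strong law of large numbers, $|c|=(p+o(1))nd$ almost surely.

Send a uniform message over the erasure channel with erasure probability $\zeta$, whose Bhattacharyya parameter is also $\zeta$. If the support of $c$ is erased, the codewords $x$ and $x+c$ cannot be distinguished. Hence $P^e_{d,d}\ge\frac12\zeta^{|c|}$, and almost surely no exponent above $0.1\log(1/\zeta)$ is achieved.

The printed threshold is $h^{-1}(\frac12)\log(1/\zeta)-O(1)$ as $\zeta\to0$. Since $h^{-1}(\frac12)>0.1$, it is too large for small $\zeta$.

### 5.3. The printed corollary holds for long blocks

In fact, every fixed $p$ attains the thresholds of $p=\frac12$ once $n$ is large.

**Theorem 3.** *Fix $p,R\in(0,1)$, $0<\alpha<h^{-1}(1-R)$ and $\theta>-\log(2^{1-R}-1)$. There are constants $\kappa>0$, $n_0$ and $D$ with the following property. For $n\ge n_0$, $d_0\ge D$ and any full-rank $H_1$, conditions (A) and (B′) hold for all $d\ge d_0$ with probability at least $1-2^{-\kappa nd_0}$.*

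*Proof.* The sum modulo 2 of $L$ independent Bernoulli($p$) bits takes each value with probability at most $q_L=\frac12(1+|1-2p|^L)$. As $L\to\infty$, the quantity $\rho_L=(1-R)\log(1/q_L)$ tends to $1-R$. So we can fix $L$ with
$$\delta':=\rho_L-\max\{h(\alpha),\log(1+2^{-\theta})\}\in(0,1).$$
Put $a=\lceil\delta'd_0/2\rceil\le d_0$. Call a word *wide* if the supports of $c_1,\dots,c_a$ together cover at least $L$ of the $n$ coordinates.

*Words that are not wide.* There are at most $2^{n+La}$ such words with $a$ blocks. Let $n\ge n_0:=2L/\rho$. By (2), the probability that $C_a$ contains one is at most
$$2^{n+La-\rho n(a-1)}\le2^{2n-\rho na/2}\le2^{2n-\rho\delta'nd_0/4}.\tag{3}$$
Outside this event, every word of every $C_d$ with $d\ge d_0$ is wide, because its first $a$ blocks form a word of $C_a$.

*Wide words.* Fix a wide word $c$ with $d\ge d_0$ blocks, and choose $L$ covered coordinates. For each chosen coordinate $i$, let $v_i\le a$ be the first block in which that coordinate is 1.

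For $a<j\le d$, row $r$ of check $j$ contains the $L$ entries $H_{j+1-v_i}(r,i)$, each with coefficient 1. These entries are random, since $j+1-v_i\ge2$. They occur in no other row of the checks. By the minimality of $v_i$, they have coefficient 0 in every earlier check.

Each of these $m(d-a)$ scalar equations therefore holds with probability at most $q_L$, conditionally on the preceding ones. Thus
$$\Pr(c\in C_d)\le2^{-\rho_Ln(d-a)}.$$
Let $Z'$ be the part of $Z$ contributed by wide words. The calculation in Step 2, with $\rho_L\le1$ and $a\le1+\delta'd_0/2$, gives
$$\Pr(Z'\ge1)\le\frac{2^{1+\rho_Lna-\delta'nd_0}}{1-2^{-\delta'n}}\le\frac{2^{1+n-\delta'nd_0/2}}{1-2^{-\delta'}}.\tag{4}$$

Outside the events in (3) and (4), we have $Z=Z'<1$, so (A) and (B′) hold. For $\kappa=\rho\delta'/8$, the two bounds add up to at most $2^{-\kappa nd_0}$ once $d_0$ exceeds a constant independent of $n$. $\blacksquare$

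The proof of Corollary 2 uses only (A) and (B′). For large $n$, it therefore holds with $1-R$ in place of $\rho$, for every fixed $p$. Since $\rho\le1-R$, this includes the whole range printed in [1, Corollary 4.3] for $p\le\frac12$.
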